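\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Sch}{\mathscr{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of global approximation for the cubic NLS\\ with strong magnetic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
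We study the cubic Schr\"odinger equation on $\R^3$ in a constant magnetic field of strength $\ep^{-2}$. Kawakami proved that its small solutions are described for all positive times by the averaged model of Frank, M\'ehats and Sparber. We give a short, self-contained proof of his two main theorems, which concern modified wave operators, modified scattering, and the error for equal initial data. We write the nonlinearity in physical space and integrate its kernel in time by van der Corput's lemma. This gives a normal form with no loss of derivatives or weights. The argument also improves the rate $\ep^{1/20}(1+t)^{-1/20}$ to $\ep^{2/3}(1+t)^{-1/2+C\al^2}$ for data of size $\al$.
\end{abstract}

\section{Introduction}

\subsection{The derivation of the models}

Let $x=(x_1,x_2)\in\R^2$, $z\in\R$, $\lambda=\pm1$ and $0<\ep<1$. The subject of this paper is the equation
\begin{equation}\label{ep}
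i\partial_t\psi^\ep=\frac1{\ep^2}\cH\psi^\ep-\frac12\partial_z^2\psi^\ep+\lambda|\psi^\ep|^2\psi^\ep, \tag{$\ep$-NLS}
\end{equation}
with the Landau Hamiltonian
\[
\cH=\frac12\Big(-i\nabla_x+\frac12x^\perp\Big)^2,\qquad x^\perp=(-x_2,x_1).
\]
Frank, M\'ehats and Sparber \cite{FMS} obtained it by rescaling the NLS with magnetic field $\ep^{-2}(0,0,1)$. The eigenvalues of $\cH$ are $\frac12,\frac32,\dots$, so the equation for $e^{it\cH/\ep^2}\psi^\ep$ has a nonlinearity of period $2\pi\ep^2$ in time. Replacing it by its mean gives their limiting model
\begin{equation}\label{lmt}
i\partial_t\phi=-\frac12\partial_z^2\phi+\frac{\lambda}{2\pi}\int_0^{2\pi}e^{i\theta\cH}\big(|e^{-i\theta\cH}\phi|^2e^{-i\theta\cH}\phi\big)\,d\theta. \tag{L-NLS}
\end{equation}

\subsection{Previous studies}

On bounded time intervals, the limit $\ep\to0$ was justified in \cite{FMS,K1}. Kawakami \cite{K2} proved the global results for small data that we reprove here.

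His proof builds on the work of Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} on $\R\times\mathbb T^d$, and of Hani and Thomann \cite{HT} on partial harmonic traps. It splits the non-resonant interactions into three parts. High $z$-frequencies are handled by bilinear Strichartz estimates on subintervals of time. Low frequencies are divided by a further cutoff, and are integrated by parts either in time or in frequency. The interval $0\le t\le1$ needs a separate argument from \cite{K1}.

On $\R\times\mathbb T^d$, Liu \cite{Liu} simplified \cite{HPTV} by using wave packets and energy corrections. Camps and Staffilani \cite{CS} gave a concise treatment of Diophantine waveguides. These two papers have no confinement parameter, and they measure the asymptotic error in a norm weaker than that of the data. In \cite{K2} the error decays in the norm of the data itself, with a rate in both $\ep$ and $t$.

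\subsection{Aim and strategy}

We want to treat all non-resonant interactions by one estimate. In physical space, the nonlinearity of the profile equation is a triple convolution in $z$, twisted by the factor $t^{-1}e^{-iab/t}$; see \eqref{kernel}. The time integral of its non-resonant part thus involves only integrals of the form
\[
\int_T^{T'}e^{-iab/t}\,g(t/\ep^2)\,\frac{dt}t,\qquad g\text{ periodic with mean zero}.
\]
We show that these are $O(\ep T^{-1/2})$, \emph{uniformly in $a$ and $b$}. Young's inequality then bounds the whole time integral. Consequently, a bounded change of unknown turns \eqref{ep} into \eqref{lmt} with a small integrable error. One contraction argument gives both the wave operator and modified scattering, and Gronwall's lemma handles equal data.

To our knowledge, this use of the kernel is new. The other ideas are known, and we prove the versions we need.
\begin{itemize}
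\item The kernel formula and the bound for the Fourier transform of the profile come from Hayashi and Naumkin \cite{HN} and Kato and Pusateri \cite{KP}.
\item The use of a bounded weak norm together with slowly growing strong norms follows \cite{HN,HPTV,HT}. Lemma \ref{transfer} is a version of the transfer principle of \cite{HPTV,HT}, proved by Meyer's telescoping argument \cite{Meyer}.
\item The $L^2$ bound for the averaged nonlinearity is known from the continuous resonant equation \cite{FGH,GHT}.
\item The change of unknown is a normal form in the sense of Shatah \cite{Shatah}. Contraction from $t=\infty$ is also the final step in \cite{HPTV,HT,K2}.
\end{itemize}

\subsection{Main results}

Fix a real number $N\ge3$, and let
\begin{align*}
\|F\|_S&:=\|F\|_{H^N(\R^3)}+\||x|^NF\|_{L^2}+\|zF\|_{L^2},\\
\|F\|_{S^+}&:=\|F\|_S+\|(1-\partial_z^2)^4F\|_S+\|zF\|_S .
\end{align*}
Up to equivalence, these are the norms of \cite{K2}, where $N\ge8$. Solutions are understood in the Duhamel sense. For solutions $\psi^\ep$ of \eqref{ep} and $\phi$ of \eqref{lmt}, we write the distance between their profiles as
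\[
d_t(\psi^\ep,\phi):=\big\|e^{-it\partial_z^2/2}e^{it\cH/\ep^2}\psi^\ep(t)-e^{-it\partial_z^2/2}\phi(t)\big\|_{S^+}.
\]

There are constants $\al_0,C>0$, depending only on $N$ and satisfying $C\al_0^2\le\frac14$, for which the following two theorems hold. The first gives the modified wave operator.

\begin{thm}\label{main1}
Let $0<\al\le\al_0$ and $\|\phi_0\|_{S^+}\le\al$. Then \eqref{lmt} has a unique solution $\phi\in C([0,\infty),S^+)$ with $\phi(0)=\phi_0$. For each $\ep\in(0,1)$ there is a solution $\psi^\ep\in C([0,\infty),S^+)$ of \eqref{ep} such that
\[
d_t(\psi^\ep,\phi)\le C\al^3\ep^{2/3}(1+t)^{-\frac12+C\al^2}\qquad\text{for all }t\ge0.
\]
\end{thm}

The second gives modified scattering and the confinement limit for equal data.

\begin{thm}\label{main2}
Let $0<\al\le\al_0$, $\|\psi_0\|_{S^+}\le\al$ and $\ep\in(0,1)$. Then \eqref{ep} has a unique solution $\psi^\ep\in C([0,\infty),S^+)$ with $\psi^\ep(0)=\psi_0$, and the following hold.
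\begin{enumerate}
\item[\rm(i)] Some solution $\phi^\ep\in C([0,\infty),S^+)$ of \eqref{lmt} satisfies
\[
d_t(\psi^\ep,\phi^\ep)\le C\al^3\ep^{2/3}(1+t)^{-\frac12+C\al^2}\qquad\text{for all }t\ge0.
\]
\item[\rm(ii)] The solution $\phi\in C([0,\infty),S^+)$ of \eqref{lmt} with $\phi(0)=\psi_0$ satisfies
\[
d_t(\psi^\ep,\phi)\le C\al^3\ep^{2/3}(1+t)^{C\al^2}\qquad\text{for all }t\ge0.
\]
\end{enumerate}
\end{thm}

Since $\|\cdot\|_S\le\|\cdot\|_{S^+}$, these statements contain every assertion of \cite[Theorems 1.1 and 1.2]{K2}. Besides having better exponents, the $S^+$ estimates in Theorem \ref{main1} and in (i) now include $0\le t<1$. In (ii), an explicit rate replaces a constant that depended on $\psi_0$ and tended to zero with $\ep$.

\subsection{Organization of the paper}

Section \ref{preli} sets up the norms and the kernel formula. Section \ref{reson} estimates the resonant part of the nonlinearity, and Section \ref{struc} removes the rest. The theorems are proved in Section \ref{proofs}.

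\section{Preliminaries}\label{preli}

\subsection{Notation and standard facts}

Implicit constants may depend on $N$, but never on $\ep$, $\al$, $t$, or the parameter $\delta$ below. We regard a function $F$ on $\R^3$ as a map $z\mapsto F(z)\in L^2_x$. Its unitary Fourier transform in $z$ is $\hat F=\cF_zF$. The Schwartz space on $\R^3$ is $\Sch$. Trilinear maps are antilinear in the second argument, and $\cA[F]$ means $\cA[F,F,F]$.

Besides the inequalities of H\"older, Young and Gagliardo--Nirenberg--Sobolev, we use three classical facts.

\smallskip
\noindent(a) \emph{The linear flow.} We have $\cH=\cH_0+L$, where $\cH_0=-\frac12\Delta_x+\frac18|x|^2$ commutes with the generator of rotations $L=-\frac i2x^\perp\cdot\nabla_x$. Moreover $e^{2\pi i\cH}=-1$, and by \cite[Lemma 2.4]{YZ},
\[
\|\cH_0^{r/2}f\|_{L^2(\R^2)}\simeq\|f\|_{H^r}+\||x|^rf\|_{L^2}\qquad(r\ge0).
\]
Hence the operators
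\[
E=E(\theta,t):=e^{-i\theta\cH}e^{it\partial_z^2/2}
\]
are uniformly bounded for the norm $\|F\|_{H^N}+\||x|^NF\|_{L^2}$. They also act continuously on $\Sch$.

\smallskip
\noindent(b) \emph{Strichartz's inequality.} For $f\in L^2(\R^2)$,
\begin{equation}\label{str}
\int_{-\pi}^{\pi}\|e^{-i\theta\cH}f\|_{L^4}^4\,d\theta=\int_\R\|e^{is\Delta_x/2}f\|_{L^4}^4\,ds\lesssim\|f\|_{L^2}^4 .
\end{equation}
The equality follows by discarding the rotation and applying the lens transform $s=2\tan(\theta/2)$; see \cite{Tao}. The inequality is from \cite{Str}.

\smallskip
\noindent(c) \emph{Van der Corput's lemma} \cite[Chapter VIII, \S1.2]{Stein}. Let $\varphi$ be real and smooth, with $|\varphi^{(k)}|\ge\mu>0$ on $[R,R']$. Assume that $k=2$, or that $k=1$ and $\varphi'$ is monotone. Then, for smooth $w$,
\begin{equation}\label{vdc}
\Big|\int_R^{R'}e^{i\varphi(s)}w(s)\,ds\Big|\lesssim\mu^{-1/k}\Big(|w(R')|+\int_R^{R'}|w'(s)|\,ds\Big).
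\end{equation}

\subsection{Other norms}

A Fourier multiplier in $z$ is bounded on $S$ if its symbol is bounded and has a bounded derivative. Applying this to $\zeta^k(1+\zeta^2)^{-4}$ gives
\begin{equation}\label{S+}
\|F\|_{S^+}\simeq\sum_{k=0}^8\|\partial_z^kF\|_S+\|zF\|_S .
\end{equation}
Truncation and mollification show that $\Sch$ is dense in $S$ and in $S^+$. It therefore suffices to prove trilinear estimates on $\Sch$. By (a) and the identity $zE=E(z-it\partial_z)$, the group $E(\theta,t)$ is strongly continuous on $S^+$.

Our weak norm, unlike that of \cite{HT,K2}, contains no derivatives:
\[
\|F\|_Z:=\sup_{\zeta\in\R}\|\hat F(\zeta)\|_{L^2_x}.
\]
Since $\langle z\rangle^{-3/5}\in L^2(\R)$,
\begin{equation}\label{ZS}
\|F\|_Z\le\|F\|_{L^1_zL^2_x}\le\|\langle z\rangle^{2/5}F\|_{L^1_zL^2_x}\lesssim\|F\|_S .
\end{equation}
Let $0<\delta\le10^{-3}$; it will be chosen proportional to $\al^2$. For $t\ge0$, put $\rho=(1+t)^\delta$ and
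\[
\|F\|_{Z_t}:=\|F\|_Z+\rho^{-1}\|F\|_S,\qquad
\|F\|_{X_t}:=\sum_{k=0}^8\rho^{-k}\|\partial_z^kF\|_{Z_t}+\rho^{-1}\|zF\|_{Z_t}.
\]
Every term of the norm $[F]_t:=\|F\|_{X_t}-\|F\|_Z$ carries a factor $\rho^{-m}$ with $1\le m\le9$. Thus $\|F\|_{X_0}\simeq\|F\|_{S^+}$, and for $0\le s\le t$,
\begin{equation}\label{mono}
\|F\|_{X_t}\le\|F\|_{X_s}\le\Big(\frac{1+t}{1+s}\Big)^{9\delta}\|F\|_{X_t},
\qquad [F]_t\le\Big(\frac{1+s}{1+t}\Big)^{\delta}\|F\|_{X_s}.
\end{equation}
In particular,
\begin{equation}\label{XS}
\|F\|_{X_t}\lesssim\|F\|_{S^+}\lesssim(1+t)^{9\delta}\|F\|_{X_t}.
\end{equation}

\subsection{A transfer lemma}

Let $\cP$ be the real span of the six self-adjoint operators
\begin{equation}\label{six}
x_1,\quad x_2,\quad z,\quad -i\partial_{x_1},\quad-i\partial_{x_2},\quad-i\partial_z .
\end{equation}
We say that a trilinear map $\cA:\Sch^3\to\Sch$ \emph{obeys the Leibniz rule} if, for all $P\in\cP$,
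\[
iP\cA[F_1,F_2,F_3]=\cA[iPF_1,F_2,F_3]+\cA[F_1,iPF_2,F_3]+\cA[F_1,F_2,iPF_3].
\]
The product $F_1\overline{F_2}F_3$ is an example. A continuous seminorm $q$ on $\Sch$ is \emph{invariant} if $q(e^{iP}F)=q(F)$ for all $P\in\cP$.

\begin{lemma}\label{transfer}
Let $\cA$ obey the Leibniz rule, let $q$ be invariant, and suppose that
\begin{equation}\label{hyp}
\|\cA[F_1,F_2,F_3]\|_{L^2}\le K\|F_j\|_{L^2}\prod_{l\ne j}q(F_l),\qquad j=1,2,3.
\end{equation}
Then
\begin{equation}\label{tame}
\|\cA[F_1,F_2,F_3]\|_S\lesssim K\sum_{j=1}^3\|F_j\|_S\prod_{l\ne j}q(F_l).
\end{equation}
If also $q(F)\lesssim\|F\|_S$, then $\cA$ extends to a trilinear map of norm $\lesssim K$ on $S$ and on $S^+$.
\end{lemma}

\begin{proof}
For $P$ in \eqref{six}, put $r=1$ if $P=z$ and $r=N$ otherwise. Then $\|F\|_S\simeq\sum_P\|\langle P\rangle^rF\|_{L^2}$, so we may treat one $P$ at a time.

Take $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Set $\Pi_{-1}=0$, and for $k\ge0$ set $\Pi_k=\chi(2^{-k}P)$ and $\Delta_k=\Pi_k-\Pi_{k-1}$. Then
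\[
\|\langle P\rangle^rF\|_{L^2}^2\simeq\sum_{k\ge0}2^{2kr}\|\Delta_kF\|_{L^2}^2 .
\]
By Fourier inversion, $P^n\Pi_k=\int h(\sigma)e^{i\sigma P}d\sigma$ for a Schwartz function $h$ with $\|h\|_{L^1}\lesssim_n2^{kn}$. Hence $q(P^n\Pi_kF)\lesssim_n2^{kn}q(F)$.

By \eqref{hyp}, $\cA[\Pi_kF_1,\Pi_kF_2,\Pi_kF_3]\to\cA[F_1,F_2,F_3]$ in $L^2$. Telescoping gives $\cA[F_1,F_2,F_3]=\sum_{k\ge0}A_k$, where
\begin{align*}
A_k={}&\cA[\Delta_kF_1,\Pi_kF_2,\Pi_kF_3]+\cA[\Pi_{k-1}F_1,\Delta_kF_2,\Pi_kF_3]\\
&+\cA[\Pi_{k-1}F_1,\Pi_{k-1}F_2,\Delta_kF_3].
\end{align*}
Apply the Leibniz rule $n$ times, and use \eqref{hyp} with the factor containing $\Delta_k$ in $L^2$. This gives
\[
\|P^nA_k\|_{L^2}\lesssim_n2^{kn}c_k,\qquad c_k:=K\sum_j\|\Delta_kF_j\|_{L^2}\prod_{l\ne j}q(F_l).
\]
Taking $n=0$ when $m\le k$, and a fixed $n\ge r+1$ when $m>k$, we obtain
\[
2^{mr}\|\Delta_mA_k\|_{L^2}\lesssim2^{-|m-k|}\,2^{kr}c_k .
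\]
Young's inequality for sequences proves \eqref{tame}. If $q\lesssim\|\cdot\|_S$, this is the bound on $S$. The bound on $S^+$ follows from it by \eqref{S+} and the Leibniz rule for $\partial_z$ and $iz$.
\end{proof}

We will use the seminorms
\begin{gather*}
q_0(F):=\sup_{\theta,t}\|E(\theta,t)F\|_{L^\infty(\R^3)},\qquad
q_1(F):=\int_\R\sup_\theta\|e^{-i\theta\cH}F(z)\|_{L^\infty_x}\,dz,\\
q_2^t(F):=\|e^{it\partial_z^2/2}F\|_{L^\infty_zL^2_x}.
\end{gather*}
The commutators $i[\cH,\cdot\,]$ and $i[\partial_z^2,\cdot\,]$ map $\cP$ into itself, so
\begin{equation}\label{conj}
E\,\cP\,E^{-1}=\cP .
\end{equation}
For $P\in\cP$, the operator $e^{iP}$ is a translation times a function of modulus one. By \eqref{conj}, $|Ee^{iP}F|$ is therefore a translate of $|EF|$. The $z$-component of the shift is independent of $\theta$, because $\cH$ acts only on $x$. Hence all three seminorms are invariant.

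We also have
\begin{equation}\label{qS}
q_0(F)+q_1(F)\lesssim\|F\|_S .
\end{equation}
For $q_0$ this follows from (a) and Sobolev embedding. For $q_1$, combine (a) with $\|f\|_{L^\infty(\R^2)}\lesssim\|f\|_{L^2}^{2/3}\|f\|_{H^3}^{1/3}$ and H\"older's inequality:
\[
q_1(F)\lesssim\int\|F(z)\|_{L^2_x}^{2/3}\|\cH_0^{3/2}F(z)\|_{L^2_x}^{1/3}dz
\le\|\langle z\rangle^{-2/3}\|_{L^2_z}\|\langle z\rangle F\|_{L^2}^{2/3}\|\cH_0^{3/2}F\|_{L^2}^{1/3}.
\]

\subsection{Full nonlinearity}

For functions on $\R^2$, put
\[
\cT_\theta[f_1,f_2,f_3]:=\lambda e^{i\theta\cH}\big(e^{-i\theta\cH}f_1\cdot\overline{e^{-i\theta\cH}f_2}\cdot e^{-i\theta\cH}f_3\big),\qquad
\cT:=\frac1{2\pi}\int_0^{2\pi}\cT_\theta\,d\theta .
\]
By (a), $\cT_\theta$ is $2\pi$-periodic. For functions on $\R^3$, put
\[
\cI^{\theta,t}[F_1,F_2,F_3]:=\lambda E^{-1}\big(EF_1\cdot\overline{EF_2}\cdot EF_3\big),\qquad E=E(\theta,t),
\]
and
\[
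\cN_\ep^t:=\cI^{t/\ep^2,t}\quad(0<\ep<1),\qquad\cN_0^t:=\frac1{2\pi}\int_0^{2\pi}\cI^{\theta,t}\,d\theta .
\]
By \eqref{conj}, these maps obey the Leibniz rule. So do their integrals over bounded time intervals.

For $U=E(t/\ep^2,t)^{-1}\psi^\ep$, equation \eqref{ep} is equivalent to
\begin{equation}\label{P}
i\partial_tU=\cN_\ep^t[U].
\end{equation}
For $U=e^{-it\partial_z^2/2}\phi$, equation \eqref{lmt} is equivalent to \eqref{P} with $\ep=0$. Both substitutions preserve $C([0,\infty),S^+)$. From now on we study \eqref{P} for $\ep\in[0,1)$.

Given $F_1,F_2,F_3\in\Sch$, write
\[
G_\theta(z,a,b):=\cT_\theta[F_1(z+a),F_2(z+a+b),F_3(z+b)]\in L^2_x .
\]

\begin{lemma}\label{ker}
For $t>0$,
\begin{equation}\label{kernel}
\cI^{\theta,t}[F_1,F_2,F_3](z)=\frac1{2\pi t}\iint e^{-iab/t}\,G_\theta(z,a,b)\,da\,db .
\end{equation}
Moreover, for $j=1,2,3$,
\begin{equation}\label{young}
\Big\|\iint\sup_\theta\|G_\theta(z,a,b)\|_{L^2_x}\,da\,db\Big\|_{L^2_z}\le\|F_j\|_{L^2}\prod_{l\ne j}q_1(F_l).
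\end{equation}
For $t\ge0$ and $\ep\in[0,1)$, the maps $\cI^{\theta,t}$ and $\cN^t_\ep$ have norm $\lesssim(1+t)^{-1}$ on $S$ and on $S^+$.
\end{lemma}

\begin{proof}
Put $(z_1,z_2,z_3)=(z+a,z+a+b,z+b)$, so that $z=z_1-z_2+z_3$. This change of variables preserves measure, and it shows that
\begin{equation}\label{convol}
\cF_z\Big(\frac1{2\pi}\iint G_\theta\,da\,db\Big)(\zeta)=\cT_\theta[\hat F_1(\zeta),\hat F_2(\zeta),\hat F_3(\zeta)].
\end{equation}
With $M=e^{iz^2/(2t)}$, the free propagator is given by
\begin{equation}\label{fact}
(e^{it\partial_z^2/2}F)(z)=(it)^{-1/2}M(z)\,\widehat{MF}(z/t).
\end{equation}
Hence $\cF_z(M\cI^{\theta,t}[F_1,F_2,F_3])=t^{-1}\cT_\theta[\widehat{MF_1},\widehat{MF_2},\widehat{MF_3}]$. Apply \eqref{convol} to the functions $MF_j$ and use $z_1^2-z_2^2+z_3^2-z^2=-2ab$. This proves \eqref{kernel}.

Next,
\[
\|G_\theta\|_{L^2_x}\le\|F_j(z_j)\|_{L^2_x}\prod_{l\ne j}\|e^{-i\theta\cH}F_l(z_l)\|_{L^\infty_x}.
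\]
Take the supremum in $\theta$ in each factor. The integral in $(a,b)$ is then a triple convolution with the middle function reflected. So \eqref{young} is Young's inequality $L^2*L^1*L^1\subset L^2$.

Thus $\cI^{\theta,t}$ satisfies \eqref{hyp} with $q=q_1$ and $K=t^{-1}$. By H\"older's inequality, it also satisfies \eqref{hyp} with $q=q_0$ and $K=1$. Lemma \ref{transfer} and \eqref{qS} finish the proof.
\end{proof}

By density and Lemma \ref{ker}, the map $(t,F)\mapsto\cN^t_\ep[F]$ is continuous from $[0,\infty)\times S^+$ to $S^+$, and Lipschitz in $F$ on bounded sets. So \eqref{P} is an ordinary differential equation in $S^+$. It has unique local solutions, which continue as long as their $S^+$ norm stays bounded.

\section{Resonant systems}\label{reson}

\subsection{Partial resonant system}

The form $\cN_0^t$ keeps the interactions that are resonant in $x$. With $u_j=e^{-i\theta\cH}f_j$, we have
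\[
\langle\cT[f_1,f_2,f_3],f_4\rangle_{L^2_x}=\frac\lambda{2\pi}\int_0^{2\pi}\!\!\int_{\R^2}u_1\overline{u_2}u_3\overline{u_4}\,dx\,d\theta .
\]
This identity, H\"older's inequality and \eqref{str} give
\begin{equation}\label{T}
\|\cT[f_1,f_2,f_3]\|_{L^2_x}\lesssim\prod_j\|f_j\|_{L^2_x},\qquad\langle\cT[f],f\rangle_{L^2_x}\in\R .
\end{equation}

\begin{lemma}\label{partial}
For $t\ge1$, we have $\rho^{-1}\|\cN_0^t[F_1,F_2,F_3]\|_S\lesssim t^{-1}\prod_j\|F_j\|_{Z_t}$.
\end{lemma}

\begin{proof}
Apply \eqref{T} to $f_j=(e^{it\partial_z^2/2}F_j)(z)$ for each $z$. This shows that $\cN_0^t$ satisfies \eqref{hyp} with $q=q_2^t$ and $K\lesssim1$. By \eqref{fact}, \eqref{ZS} and $|M-1|\lesssim t^{-1/5}|z|^{2/5}$,
\[
t^{1/2}q_2^t(F)=\|MF\|_Z\lesssim\|F\|_Z+t^{-1/5}\|F\|_S\lesssim\|F\|_{Z_t}.
\]
Now use \eqref{tame}.
\end{proof}

\subsection{Full resonant system}

The interactions that are resonant in both $x$ and $z$ are described by
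\[
\cR[F_1,F_2,F_3]:=\cF_z^{-1}\cT[\hat F_1,\hat F_2,\hat F_3].
\]
By \eqref{T}, $\cR$ is bounded for the norm $Z$.

\begin{lemma}\label{full}
For $t\ge1$, we have $\|(\cN_0^t-t^{-1}\cR)[F_1,F_2,F_3]\|_Z\lesssim t^{-6/5}\prod_j\|F_j\|_S$.
\end{lemma}

\begin{proof}
Average \eqref{kernel} and \eqref{convol} in $\theta$. The difference in question equals
\[
\frac1{2\pi t}\iint(e^{-iab/t}-1)\,\cT[F_1(z_1),F_2(z_2),F_3(z_3)]\,da\,db .
\]
Since $ab=(z_2-z_3)(z_2-z_1)$, we have $|e^{-iab/t}-1|\lesssim t^{-1/5}\prod_j\langle z_j\rangle^{2/5}$. Take the $L^1_zL^2_x$ norm and use \eqref{T} and \eqref{ZS}.
\end{proof}

\begin{prop}\label{alg}
For $t\ge0$,
\[
\|\cN_0^t[F_1,F_2,F_3]\|_{X_t}\lesssim(1+t)^{-1}\prod_j\|F_j\|_{X_t}.
\]
\end{prop}

\begin{proof}
The estimate holds with $Z_t$ in place of $X_t$. For $t\ge1$ this follows from the last two lemmas, since $3\delta\le\frac15$. For $t\le1$ it follows from Lemma \ref{ker}, since then $\|\cdot\|_{Z_t}\simeq\|\cdot\|_S$. The Leibniz rule for $\rho^{-1}\partial_z$ and $i\rho^{-1}z$ now gives the estimate in $X_t$.
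\end{proof}

\section{Structure of the nonlinearity}\label{struc}

The first proposition of this section is the main estimate of the paper. Its arguments $F_j$ do not depend on time.

\begin{prop}\label{key}
Let $\ep\in[0,1)$, $t\ge0$ and $F_1,F_2,F_3\in S^+$. The limit
\[
\cB_\ep^t[F_1,F_2,F_3]:=\lim_{T\to\infty}\int_t^T(\cN_\ep^s-\cN_0^s)[F_1,F_2,F_3]\,ds
\]
exists in $S^+$, and
\[
\|\cB_\ep^t[F_1,F_2,F_3]\|_{S^+}\lesssim\ep^{2/3}(1+t)^{-1/2}\prod_j\|F_j\|_{S^+}.
\]
\end{prop}

The second proposition uses $\cB_\ep^t$ as a normal form. Let
\[
d\cB_\ep^t(F)G:=\cB_\ep^t[G,F,F]+\cB_\ep^t[F,G,F]+\cB_\ep^t[F,F,G]
\]
be the real-linear differential of $F\mapsto\cB_\ep^t[F]$, and put
\[
\cQ_\ep^t[F]:=d\cB_\ep^t(F)\big(-i\cN_\ep^t[F]\big),\qquad\beta:=\frac12-45\delta .
\]
Note that $\cB_0^t=0$ and $\cQ_0^t=0$.

\begin{prop}\label{nf}
Let $\ep\in[0,1)$.
\begin{enumerate}
\item[\rm(i)] If $\|F\|_{X_t},\|G\|_{X_t}\le r\le1$, then
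\begin{equation}\label{lip}
\begin{split}
\|\cB_\ep^t[F]-\cB_\ep^t[G]\|_{S^+}&+(1+t)\|\cQ_\ep^t[F]-\cQ_\ep^t[G]\|_{S^+}\\
&\lesssim\ep^{2/3}r^2(1+t)^{-\beta}\|F-G\|_{X_t}.
\end{split}
\end{equation}
\item[\rm(ii)] If $U$ solves \eqref{P} on an interval, then $V:=U-i\cB_\ep^t[U]$ is $C^1$ with values in $S^+$, and
\begin{equation}\label{NF}
i\partial_tV=\cN_0^t[U]+\cQ_\ep^t[U].
\end{equation}
\item[\rm(iii)] There is $r_0\in(0,1]$, depending only on $N$, with the following property. Suppose that $U\in C([0,\infty),S^+)$, that $\|U(t)\|_{X_t}\le r_0$ for all $t$, and that $V:=U-i\cB_\ep^t[U]$ is $C^1$ and satisfies \eqref{NF}. Then $U$ solves \eqref{P}.
\end{enumerate}
\end{prop}

\subsection{The fast oscillations}

\begin{lemma}\label{osc}
Let $g:\R\to L^2_x$ be continuous and $2\pi$-periodic, with mean zero. Then, uniformly in $c\in\R$ and $0<R<R'$,
\[
\Big\|\int_R^{R'}e^{ic/s}g(s)\,\frac{ds}s\Big\|_{L^2_x}\lesssim R^{-1/2}\sup_s\|g(s)\|_{L^2_x}.
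\]
\end{lemma}

\begin{proof}
By pairing with a unit vector, we may assume that $g$ is scalar. By summing over dyadic intervals, we may assume that $R'\le2R$. The case $R\le1$ is then trivial, so let $R\ge1$.

Expand $g=\sum_{n\ne0}g_ne^{ins}$ in $L^2_{\rm loc}$. The integral equals $\sum_{n\ne0}g_nm_n$, where
\[
m_n:=\int_R^{R'}e^{i\varphi_n(s)}\,\frac{ds}s,\qquad\varphi_n(s):=ns+\frac cs .
\]
By Cauchy--Schwarz and Parseval, it suffices to prove $\sum_{n\ne0}|m_n|^2\lesssim R^{-1}$.

Put $\nu=|c|/R^2$, so that $\nu/4\le|c|/s^2\le\nu$ on $[R,2R]$. If $|n|\notin[\nu/8,2\nu]$, then $\varphi_n'=n-c/s^2$ is monotone and $|\varphi_n'|\ge|n|/2$. In this case \eqref{vdc} gives $|m_n|\lesssim(|n|R)^{-1}$, and these $n$ contribute $O(R^{-2})$.

At most $4\nu$ nonzero integers $n$ remain. For them we use $|\varphi_n''|=2|c|/s^3\ge\nu/(4R)$. Now \eqref{vdc} gives $|m_n|^2\lesssim(\nu R)^{-1}$, so they contribute $O(R^{-1})$.
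\end{proof}

\subsection{Proof of Propositions \ref{key} and \ref{nf}}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $\ep>0$. For $0<T<T'$, let $\cA=\int_T^{T'}(\cN_\ep^t-\cN_0^t)\,dt$. Take $F_j\in\Sch$, and let $G_{\rm av}$ be the mean of $G_\theta$ over a period. By \eqref{kernel}, Fubini's theorem and the substitution $t=\ep^2s$,
\[
\cA[F_1,F_2,F_3](z)=\frac1{2\pi}\iint\bigg(\int_{T/\ep^2}^{T'/\ep^2}e^{-iab/(\ep^2s)}\,(G_s-G_{\rm av})(z,a,b)\,\frac{ds}s\bigg)da\,db .
\]
By Lemma \ref{osc}, the inner integral has $L^2_x$ norm $\lesssim\ep T^{-1/2}\sup_\theta\|G_\theta(z,a,b)\|_{L^2_x}$. So \eqref{young} shows that $\cA$ satisfies \eqref{hyp} with $q=q_1$ and $K\lesssim\ep T^{-1/2}$. By Lemma \ref{transfer}, $\cA$ has norm $\lesssim\ep T^{-1/2}$ on $S^+$.

Hence the limit exists, and $\cB_\ep^t$ has norm $\lesssim\ep t^{-1/2}$. This proves the claim for $t\ge\ep^{2/3}$. For smaller $t$, the remaining integral over $[t,\ep^{2/3}]$ has norm $\lesssim\ep^{2/3}$ by Lemma \ref{ker}.
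\end{proof}

\begin{proof}[Proof of Proposition \ref{nf}]
(i) By Proposition \ref{key} and Lemma \ref{ker}, $\cQ_\ep^t$ is the diagonal of a real $5$-linear map on $S^+$ of norm $\lesssim\ep^{2/3}(1+t)^{-3/2}$. Expand both differences by multilinearity, and apply \eqref{XS} to each of the three or five factors.

(ii) The map $\Psi(t,F):=F-i\cB_\ep^t[F]$ has partial derivatives
\[
\partial_t\Psi=i(\cN_\ep^t-\cN_0^t)[F],\qquad d_F\Psi=1-i\,d\cB_\ep^t(F).
\]
Both are continuous in $(t,F)$; for the second, note that $t\mapsto\cB_\ep^t$ is Lipschitz in norm by Lemma \ref{ker}. So $\Psi$ is $C^1$. For any $C^1$ curve $U$ and $V=\Psi(t,U)$, the chain rule gives
\begin{equation}\label{ident}
i\partial_tV-\cN_0^t[U]-\cQ_\ep^t[U]=\big(i+d\cB_\ep^t(U)\big)\big(\partial_tU+i\cN_\ep^t[U]\big).
\end{equation}
This proves (ii).

(iii) By Proposition \ref{key} and \eqref{XS}, the norm of $d\cB_\ep^t(U(t))$ on $S^+$ is $\lesssim r_0^2(1+t)^{-1/2+18\delta}$. It is at most $\frac12$ if $r_0$ is small. The implicit function theorem, applied to $\Psi(t,U)=V(t)$, shows that the continuous curve $U$ is $C^1$ for $t>0$. Since $i+d\cB_\ep^t(U)$ is invertible, \eqref{ident} gives \eqref{P} for $t>0$. It extends to $t=0$ by continuity.
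\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{Modified wave operators}

We begin with a global bound that covers both models. Its proof fixes $\delta$.

\begin{prop}\label{apriori}
There is $C_1\ge1$, depending only on $N$, such that the following holds for all sufficiently small $\al>0$, with $\delta:=16C_1^3\al^2$. If $\ep\in[0,1)$ and $\|U(0)\|_{S^+}\le\al$, then the solution of \eqref{P} exists on $[0,\infty)$ and satisfies
\[
\|U(t)\|_{X_t}\le2C_1\al\qquad(t\ge0).
\]
\end{prop}

\begin{proof}
For the moment let $\delta\in(0,10^{-3}]$ be arbitrary. Suppose that $U$ exists on $[0,T]$ and that $m=m(T):=\sup_{t\le T}\|U(t)\|_{X_t}\le1$. Let $V=U-i\cB_\ep^t[U]$. By \eqref{lip} with $G=0$, \eqref{NF} and Proposition \ref{alg},
\begin{equation}\label{V}
\|V-U\|_{S^+}\lesssim m^3(1+t)^{-\beta},\qquad\|\partial_tV\|_{X_t}\lesssim m^3(1+t)^{-1}.
\end{equation}
Hence, by \eqref{mono},
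\[
[V(t)]_t\lesssim\al+m^3+m^3\int_0^t\Big(\frac{1+s}{1+t}\Big)^\delta\frac{ds}{1+s}\lesssim\al+\frac{m^3}\delta .
\]

For $t\le1$, \eqref{V} also gives $\|V(t)\|_Z\lesssim\al+m^3$. For $t\ge1$, fix $\zeta$ and let $v(t)=\hat V(t,\zeta)\in L^2_x$. In \eqref{NF}, replace $\cN_0^t[U]$ by $t^{-1}\cR[U]$ using Lemma \ref{full}. Then replace $\cR[U]$ by $\cR[V]$ using \eqref{T} and \eqref{V}, and bound $\cQ_\ep^t[U]$ by \eqref{lip}. The result is
\[
\|i\partial_tv-t^{-1}\cT[v]\|_{L^2_x}\lesssim m^3\big(t^{-6/5+3\delta}+t^{-1-\beta}\big)\lesssim m^3t^{-11/10}.
\]
Since $\langle\cT[v],v\rangle$ is real, $\partial_t\|v\|_{L^2_x}^2\lesssim m^3t^{-11/10}\|v\|_{L^2_x}$. Therefore $\|V(t)\|_Z\lesssim\al+m^3$ on all of $[0,T]$.

Returning to $U$ by \eqref{V}, we find $C_1\ge1$, independent of $\delta$ and $\ep$, such that
\[
m(0)\le C_1\al,\qquad m(T)\le C_1\Big(\al+\frac{m(T)^3}\delta\Big)\quad\text{whenever }m(T)\le1 .
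\]
Now set $\delta=16C_1^3\al^2$, and let $\al$ be so small that $\delta\le10^{-3}$ and $2C_1\al\le1$. The value $m(T)=2C_1\al$ is impossible, because it would imply $m(T)\le\frac32C_1\al$. As $m$ is continuous, it stays below $2C_1\al$. By \eqref{XS}, the solution is global.
\end{proof}

The next proposition matches solutions at $t=\infty$ for any two values of the parameter.

\begin{prop}\label{match}
Let $\al$ be sufficiently small and $\ep,\ep'\in[0,1)$. Let $U$ solve \eqref{P} with $\|U(0)\|_{S^+}\le\al$. Then $i\partial_tU'=\cN_{\ep'}^t[U']$ has a solution $U'\in C([0,\infty),S^+)$ such that
\[
\|U'(t)-U(t)\|_{S^+}\lesssim\al^3\max(\ep,\ep')^{2/3}(1+t)^{-\frac12+54\delta}\qquad(t\ge0).
\]
\end{prop}

\begin{proof}
We look for $U'=U+D$, with $D$ in the complete metric space
\[
\fA:=\Big\{D\in C([0,\infty),S^+):\ \|D\|_\fA:=\sup_{t\ge0}(1+t)^\beta\|D(t)\|_{X_t}\le\al\Big\}.
\]
For $D\in\fA$ and small $\al$, we have $\|U+D\|_{X_t}\le3C_1\al\le r_0$. Define
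\begin{align*}
\Phi(D)(t):={}&i\cB_{\ep'}^t[U+D]-i\cB_\ep^t[U]+i\int_t^\infty\big(\cQ_{\ep'}^s[U+D]-\cQ_\ep^s[U]\big)\,ds\\
&+i\int_t^\infty\big(\cN_0^s[U+D]-\cN_0^s[U]\big)\,ds .
\end{align*}
By \eqref{lip},
\[
\|\Phi(0)\|_\fA\lesssim\al^3\max(\ep,\ep')^{2/3},
\]
and the first line of $\Phi$ is Lipschitz for $\|\cdot\|_\fA$ with constant $O(\al^2)$. For the second line, Proposition \ref{alg} and \eqref{mono} give
\begin{align*}
\int_t^\infty&\|\cN_0^s[U+D_1]-\cN_0^s[U+D_2]\|_{X_t}\,ds\\
&\lesssim\al^2\|D_1-D_2\|_\fA\int_t^\infty\Big(\frac{1+s}{1+t}\Big)^{9\delta}\frac{ds}{(1+s)^{1+\beta}}
\lesssim\frac{\al^2\|D_1-D_2\|_\fA}{(1+t)^{\beta}},
\end{align*}
because $\beta-9\delta\ge\frac14$. In particular, both integrals in $\Phi$ converge absolutely in $S^+$.

For small $\al$, the map $\Phi$ is thus a contraction of $\fA$ into itself. Its fixed point satisfies $\|D\|_\fA\le2\|\Phi(0)\|_\fA$, and \eqref{XS} gives the stated estimate.

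The equation $D=\Phi(D)$ says that $V':=U'-i\cB_{\ep'}^t[U']$ equals $U-i\cB_\ep^t[U]$ plus the two integral terms. By Proposition \ref{nf}(ii), $V'$ is $C^1$ and $i\partial_tV'=\cN_0^t[U']+\cQ_{\ep'}^t[U']$. By Proposition \ref{nf}(iii), $U'$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{apriori} with parameter $0$ gives $\phi$. Apply Proposition \ref{match} to its profile with the pair of parameters $(0,\ep)$, and set $\psi^\ep=E(t/\ep^2,t)U'$. Since $\delta$ is a constant multiple of $\al^2$, the estimate follows.
\end{proof}

\subsection{Strong magnetic confinement limit}

\begin{proof}[Proof of Theorem \ref{main2}]
Proposition \ref{apriori} gives $\psi^\ep$; let $U$ be its profile. Statement (i) follows from Proposition \ref{match} with the pair $(\ep,0)$, on setting $\phi^\ep=e^{it\partial_z^2/2}U'$.

For (ii), let $W$ be the global solution of $i\partial_tW=\cN_0^t[W]$ with $W(0)=\psi_0$, and put $D=U-W$. Integrating \eqref{NF} gives
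\[
D(t)=i\cB_\ep^t[U(t)]-i\cB_\ep^0[\psi_0]-i\int_0^t\cQ_\ep^s[U]\,ds-i\int_0^t\big(\cN_0^s[U]-\cN_0^s[W]\big)\,ds .
\]
By \eqref{lip}, the first three terms are $O(\al^3\ep^{2/3})$ in $S^+$. In the last term we use $\|\cdot\|_{X_t}\le\|\cdot\|_{X_s}$ and Propositions \ref{alg} and \ref{apriori}. This yields
\[
\|D(t)\|_{X_t}\le C_2\al^3\ep^{2/3}+C_2\al^2\int_0^t\|D(s)\|_{X_s}\frac{ds}{1+s},
\]
with $C_2$ depending only on $N$. Gronwall's lemma and \eqref{XS} give
\[
\|D(t)\|_{S^+}\lesssim\al^3\ep^{2/3}(1+t)^{C_2\al^2+9\delta},
\]
which is (ii).

Finally, let $C$ be the largest of the constants obtained in the three estimates. It does not depend on $\al$, so we may decrease $\al_0$ until $C\al_0^2\le\frac14$.
\end{proof}

\end{document}
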